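\documentclass[a4paper]{amsart}

\newcommand{\BC}{{\mathbb C}}
\newcommand{\BR}{{\mathbb R}}
\newcommand{\BZ}{{\mathbb Z}}
\newcommand{\BD}{{\mathbb D}}
\newcommand{\BP}{{\mathbb P}}
\def\Re{{\rm Re\,}}
\def\Im{{\rm Im\,}}
\def\I{{\mathrm{i}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{Critical points of Green's function by the method of images}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Gustafsson and Sebbar that the
critical points of the Green's function and the zeros of the Bergman kernel
fill complementary parts of an annulus. One trigonometric series describes
both sets, and the monotone motion of the critical point follows from
Rolle's theorem. In arbitrary finite connectivity, the analogous series shows
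that the critical points keep away from the boundary, and that they tend to
zeros of the Bergman kernel when the pole tends to the boundary.
\end{abstract}

\subjclass{30C40, 30C15, 30F35}
\keywords{Critical point, Green's function, Bergman kernel, Schiffer kernel,
annulus, Poincar\'e series}

\maketitle
\tableofcontents

\section{Introduction}

This note is concerned with the positions which the critical points of the
Green's function of a finitely connected plane domain can take when the pole
is varied. B.~Gustafsson and A.~Sebbar \cite{GS} established three facts
about them. They are confined to a compact set independent of the pole, as
was also shown by A.~Solynin \cite{Solynin}. Their limits, for a pole tending
to a boundary point, are the zeros of the Bergman kernel at that point. And in
an annulus every point, apart from those on two circles, is either a critical
point or a zero of the Bergman kernel, but never both. We prove all three in
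the form given in \cite{GS}. Theorems~3.1, 3.2 and Corollary~3.3 have the same
numbers here as there. Theorem~6.1 and Corollary~6.2 of \cite{GS}, our main
target, are Theorem~\ref{thm:annulus} and Corollary~\ref{cor:dichotomy}
below.

For the annulus, the proof in \cite{GS} expresses abelian differentials on
the Schottky double by Weierstrass functions. It then quotes from A.~Maria
\cite{Maria} the decisive fact that the critical point moves monotonically
with the pole; see also A.~Sebbar and T.~Falliero \cite{SF} and, for the
existence of Bergman zeros, \cite{Rosenthal}, \cite{SY}. We use none of these
results. Instead we observe that the gradient of the Green's function and the
Bergman kernel both belong, up to elementary factors, to the family
$$
M_c(t)=\sum_{n\ {\rm odd}}\frac{1}{c-\cos(t+\I nh)},\qquad -1\le c\le 1,
$$
where $h$ is fixed by the modulus. The signs of the terms at
$t=0,\pi/2,\pi$ locate the zeros. Monotonicity holds because otherwise Rolle's
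theorem would give six zeros to an elliptic function with four poles.
This argument, in Section~\ref{sec:annulus}, can be read directly after
subsection~\ref{sec:kernels}.

For general domains, \cite{GS} uses Hopf's lemma, lower bounds for mixed
derivatives of the Green's function near the boundary, and a Taylor expansion
in the pole. The last step is carried over to varying domains in \cite{BHV}.
Here we lift to the disk by the uniformization theorem. Once convergence is
checked, the results are read off from two identities which hold term by term
in the image series.

The series themselves are classical, as is the use of the Blaschke condition
for their convergence; see \cite{Tsuji}, Ch.~XI, and \cite{Pommerenke}. They
are applied to critical points in Denjoy domains in \cite{KY}. What we offer
as new is only the derivation of the above results from them, in particular
the proof of Lemma~\ref{lem:zero}. Our account of \cite{Maria},
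\cite{Solynin} and \cite{SF} relies on \cite{GS} and on the published
abstracts.

\section{Generalities on the Green's function and its images}

\subsection{The kernel functions}\label{sec:kernels}

Let $\Omega\subset\BC$ be a bounded finitely connected domain, no component of
whose complement is a point. Its Green's function is normalized by
$G(z,\zeta)=-\log|z-\zeta|+{\rm harmonic}$, and a critical point is a zero of
$\partial_zG(\cdot,\zeta)$. The Bergman and Schiffer kernels are
\cite{Bergman}
$$
K(z,\zeta)=-\frac2\pi\,\partial_z\partial_{\bar\zeta}G(z,\zeta),\qquad
L(z,\zeta)=-\frac2\pi\,\partial_z\partial_{\zeta}G(z,\zeta).
$$
A conformal map preserves $G$, hence also the zeros of $\partial_zG$, $K$ and
$L$. By repeated use of the Riemann mapping theorem, $\Omega$ can be mapped
onto a bounded domain whose boundary consists of disjoint analytic Jordan
curves. We then say that the boundary is analytic.

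\subsection{Series over the covering group}

Assume that $\partial\Omega$ is analytic, and let $p:X\to\overline\Omega$ be
the universal covering of the closed domain. The interior of $X$ carries the
bounded function $p$, so by the uniformization theorem it is the unit disk
$\BD$. By Schwarz reflection this identification extends conformally across
the border. Thus we have the standard picture: $X$ is a relatively open subset
of $\overline\BD$, $p^{-1}(\Omega)=\BD$, and $p$ is holomorphic with
$p'\ne0$ at every point of $X$. The covering group $\Gamma$ consists of
M\"obius automorphisms of $\BD$ and acts freely and properly discontinuously
on $X$.

For $t,u\in X$ and $j=0,1,2$ we set
$$
\Theta_j(t,u)=\sum_{\gamma\in\Gamma}
\frac{\gamma'(t)}{(\gamma t-u)^j\,(1-\bar u\,\gamma t)^{2-j}}.
$$

\begin{lem}\label{lem:series}
Each $\Theta_j$ is a continuous map from $X\times X$ to the Riemann sphere
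$\BP$. It is finite where $p(t)\ne p(u)$ and meromorphic in $t\in\BD$. For
$z=p(t)$ and $\zeta=p(u)$ in $\Omega$,
\begin{equation}\label{eq:GKL}
\partial_zG=-\frac{1-|u|^2}{2p'(t)}\,\Theta_1,\qquad
K=\frac{\Theta_0}{\pi p'(t)\overline{p'(u)}},\qquad
L=\frac{\Theta_2}{\pi p'(t)p'(u)}.
\end{equation}
\end{lem}

\begin{proof}
Let $Y\subset X$ be compact, with $0\in Y$. Since $Y$ has a compact
neighborhood in $X$, proper discontinuity gives $\delta>0$ such that, for all
but finitely many $\gamma$,
$$
|1-\bar u\,\gamma t|\ge|\gamma t-u|\ge\delta\qquad(t,u\in Y).
$$
Applying this to $\gamma^{-1}$ and writing $b_\gamma=\gamma^{-1}(0)$ we get,
again with finitely many exceptions,
$$
|\gamma'(t)|=\frac{1-|b_\gamma|^2}{|1-\bar t\,b_\gamma|^2}
\le\frac{1-|b_\gamma|^2}{\delta^2}\qquad(t\in Y).
$$
The $b_\gamma$ are the zeros of the bounded function $p-p(0)$, so they satisfy
the Blaschke condition $\sum(1-|b_\gamma|^2)<\infty$. Hence the series
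converge uniformly on $Y\times Y$ after finitely many terms are omitted. Each
term is continuous into $\BP$, and it can be infinite only if $\gamma t=u$,
which at a given point happens for at most one $\gamma$. This proves the
assertions preceding (\ref{eq:GKL}).

Next we claim that, for $u\in\BD$,
\begin{equation}\label{eq:images}
G(z,\zeta)=\sum_{\gamma\in\Gamma}
\log\Big|\frac{1-\bar u\,\gamma t}{\gamma t-u}\Big|.
\end{equation}
The general term equals
$\frac12\log\big(1+|\gamma'(t)|(1-|t|^2)(1-|u|^2)/|\gamma t-u|^2\big)$, so
this series converges in the same way. Its sum is $\Gamma$-invariant in $t$,
vanishes for $|t|=1$, and is harmonic except for the required logarithmic
poles. This proves (\ref{eq:images}). A locally uniformly convergent series of
harmonic functions may be differentiated termwise, and this gives
(\ref{eq:GKL}).
\end{proof}

In particular $K$ and $L$ extend continuously to
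$\overline\Omega\times\overline\Omega$, with values in $\BP$, and their
expressions in (\ref{eq:GKL}) remain valid there.

\section{Critical points in arbitrary connectivity}

\subsection{Absence of critical points near the boundary}

For $|t|=1$ we have $t\gamma'(t)=|\gamma'(t)|\,\gamma t$ and
$(\gamma t-u)(1-\bar u\,\gamma t)=|\gamma t-u|^2\,\gamma t$. Therefore
\begin{equation}\label{eq:positive}
t\,\Theta_1(t,u)=\sum_{\gamma\in\Gamma}
\frac{|\gamma'(t)|}{|\gamma t-u|^2}\in(0,\infty]\qquad(|t|=1).
\end{equation}
For $u\in\BD$ this is, up to a factor, the familiar formula for the boundary
derivative of a Blaschke product, but it holds for all $u\in X$. For $|u|=1$
we have $1-\bar u\,\gamma t=-\bar u(\gamma t-u)$, and therefore
\begin{equation}\label{eq:agree}
\Theta_0(t,u)=-u\,\Theta_1(t,u)=u^2\,\Theta_2(t,u)\qquad(|u|=1).
\end{equation}

\begin{thm}\label{thm:compact}
Let $\Omega$ be bounded and finitely connected, with no complementary
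component reduced to a point. There is a compact set $C\subset\Omega$ such
that $\partial_zG(z,\zeta)\ne0$ for $z\in\Omega\setminus C$,
$\zeta\in\Omega$, and such that $K(z,\zeta)\ne0$, $L(z,\zeta)\ne0$ for
$z,\zeta\in\Omega\setminus C$.
\end{thm}

\begin{proof}
We may assume $\partial\Omega$ analytic. By (\ref{eq:positive}) and
continuity, $\Theta_1\ne0$ near every point with $|t|=1$. By (\ref{eq:agree}),
also $\Theta_0\ne0$ and $\Theta_2\ne0$ near every point with $|t|=|u|=1$. We
project by the open map $p$ and use (\ref{eq:GKL}). Then some neighborhood of
$\partial\Omega\times\overline\Omega$ contains no zero
$(z,\zeta)\in\Omega\times\Omega$ of $\partial_zG$, and some neighborhood of
$\partial\Omega\times\partial\Omega$ contains no zero of $K$ or $L$. The two
product sets are compact, so
$C=\{z\in\Omega:{\rm dist}(z,\partial\Omega)\ge\varepsilon\}$ works for small
$\varepsilon>0$.
\end{proof}

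\subsection{A pole tending to the boundary}

Let $\partial\Omega$ be analytic. We choose $a\in\Omega$ so that
$\partial_zG(a,\cdot)$ has no zeros in $\Omega$ and $K(a,\cdot)$ has none on
$\partial\Omega$. By the preceding proof, any $a$ near the boundary will do.

\begin{thm}\label{thm:limit}
If $(z_n,\zeta_n)\in\Omega\times\Omega$ tends to
$(z,\zeta)\in\Omega\times\partial\Omega$, then
$$
\frac{\partial_zG(z_n,\zeta_n)}{\partial_zG(a,\zeta_n)}
\to\frac{K(z,\zeta)}{K(a,\zeta)}.
$$
Thus the right member extends the quotient on the left continuously to
$\Omega\times\partial\Omega$.
\end{thm}

\begin{proof}
Choose lifts $(t_n,u_n)\to(t,u)$ and let $a=p(s)$. In (\ref{eq:GKL}) the
factor $1-|u_n|^2$ cancels from the quotient, which becomes
$$
\frac{p'(s)\,\Theta_1(t_n,u_n)}{p'(t_n)\,\Theta_1(s,u_n)}
\to\frac{p'(s)\,\Theta_1(t,u)}{p'(t)\,\Theta_1(s,u)}
=\frac{p'(s)\,\Theta_0(t,u)}{p'(t)\,\Theta_0(s,u)}
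=\frac{K(z,\zeta)}{K(a,\zeta)},
$$
by continuity and (\ref{eq:agree}).
\end{proof}

\begin{cor}
For $z\in\Omega$ and $\zeta\in\partial\Omega$, each of the following
conditions implies the others.
\begin{itemize}
\item[(i)] $K(z,\zeta)=0$.
\item[(ii)] $L(z,\zeta)=0$.
\item[(iii)] $(z,\zeta)$ is a limit of zeros of $\partial_zG$ lying in
$\Omega\times\Omega$.
\item[(iv)] Whenever $\zeta_n\to\zeta$ with $\zeta_n\in\Omega$, there are
critical points $z_n$ of $G(\cdot,\zeta_n)$ with $z_n\to z$.
\end{itemize}
\end{cor}

\begin{proof}
We lift as before. By (\ref{eq:agree}), both (i) and (ii) say that
$\Theta_1(t,u)=0$. This follows from (iii) by continuity, and (iii) follows
from (iv). Finally, suppose $\Theta_1(t,u)=0$. The function
$\Theta_1(\cdot,u)$ is holomorphic in $\BD$ and, by (\ref{eq:positive}), not
identically zero. Near $t$ it is the uniform limit of $\Theta_1(\cdot,u_n)$,
so Hurwitz' theorem supplies the $z_n$ for large $n$. (For the remaining $n$
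take any critical point. One exists by the argument principle, since (i)
forces $\Omega$ to be multiply connected.)
\end{proof}

\section{The doubly connected case}\label{sec:annulus}

\subsection{A family of elliptic functions}

Let $A=\{1<|z|<R\}$, and put
$$
\lambda=\frac{\log R}{\pi},\qquad h=\frac{\pi}{\lambda},\qquad
t_n=t+\I nh.
$$
All sums in this section run over the odd integers $n$, positive and negative.
We write the variable and the pole as $z=-e^{\lambda t}$ and
$a=e^{\lambda u}$, with $t$ and $u$ in the strip $0<\Re t<\pi$. Then
$z=e^{\lambda t_n}$ for every odd $n$, and
\begin{equation}\label{eq:strip}
G(z,a)=\sum_n\log\bigg|\frac{\sin\frac12(t_n+\bar u)}
{\sin\frac12(t_n-u)}\bigg|.
\end{equation}
Indeed, since $2|\sin\frac12(\xi+\I y)|^2=\cosh y-\cos\xi$, the terms vanish
for $\Re t=0,\pi$ and are $O(e^{-|n|h})$, locally uniformly in the closed
strip. The sum has period $2\I h$ in $t$, so it is a function of $z$, and it is
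harmonic except for the required pole at $z=a$.

Now let
$$
M_c(t)=\sum_n\frac1{c-\cos t_n}\qquad(-1\le c\le1).
$$
We differentiate (\ref{eq:strip}) termwise, using
\begin{equation}\label{eq:trig}
\cot\frac{s-u}2-\cot\frac{s+u}2=\frac{2\sin u}{\cos u-\cos s},\qquad
\frac{d}{ds}\cot\frac s2=-\frac1{1-\cos s}.
\end{equation}
The result is
\begin{align}
-2\lambda z\,\partial_zG(z,a)&=\sin u\;M_{\cos u}(t)
&&(u\text{ real},\ 0<u<\pi),\label{eq:GM}\\
2\pi\lambda^2z\bar a\,K(z,a)&=M_1(t+\bar u)
&&(0<\Re u<\pi).\label{eq:KM}
\end{align}
From (\ref{eq:trig}) we also get, for real $t$ and $u$,
\begin{equation}\label{eq:derivative}
\frac{\partial}{\partial u}\big(2\sin u\;M_{\cos u}(t)\big)
=M_1(t-u)+M_1(t+u).
\end{equation}

The function $M_c$ is elliptic, with periods $2\pi$ and $2\I h$. Pairing $n$
with $-n$ shows that it is even, and real on $\BR$. In the strip
$-2h\le\Im t\le 0$ only the term $n=1$ has poles. Hence, modulo periods,
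$M_{\cos u}$ has exactly the two poles $\I h\pm u$, which merge into a double
pole when $\cos u=\pm1$. We recall that a nonconstant elliptic function has
equally many zeros and poles in a period cell.

\begin{lem}\label{lem:zero}
Modulo periods, $M_c$ has exactly two zeros $\pm x(c)$, where $0<x(c)<\pi$.
The function $x$ is smooth on the closed interval $[-1,1]$, and
$$
x(-c)=\pi-x(c),\qquad x(1)<\frac\pi2,\qquad x'(c)<0\quad(-1<c<1).
$$
\end{lem}

\begin{proof}
Inspection of the terms gives
$$
M_c(0)=\sum_n\frac1{c-\cosh nh}<0,\qquad
M_c(\pi)=\sum_n\frac1{c+\cosh nh}>0,
$$
$$
M_1\Big(\frac\pi2\Big)=\sum_n\frac1{1+\I\sinh nh}
=\sum_n\frac1{\cosh^2nh}>0.
$$
So $M_c$ has a zero $x(c)\in(0,\pi)$, and $x(1)<\pi/2$. As there are only two
poles, the zeros $\pm x(c)$ are simple and there are no others. The series
defining $M_c(t)$ is real analytic for $t\in\BR$, $|c|<\cosh h$, so $x$ is
smooth on $[-1,1]$ by the implicit function theorem. The identity
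$M_{-c}(\pi-t)=-M_c(t)$ gives $x(-c)=\pi-x(c)$. In particular $x(1)<x(-1)$,
and it only remains to show that $x'$ has no zero in $(-1,1)$.

Suppose that $x'(\cos v)=0$ with $0<v<\pi$. Put $t=x(\cos v)$ and consider
the odd real function
$$
\varphi(u)=2\sin u\;M_{\cos u}(t).
$$
It vanishes at $-\pi,-v,0,v,\pi$, so by Rolle's theorem $\varphi'$ vanishes
in each of the four open intervals between these points. Differentiating
$M_c(x(c))=0$ gives $\partial_cM_c(t)=0$ at $c=\cos v$, so also
$\varphi'(\pm v)=0$. Thus $\varphi'$ has six zeros in $(-\pi,\pi)$. But by
(\ref{eq:derivative}), $\varphi'$ is an elliptic function with periods $2\pi$,
$2\I h$, whose only poles modulo periods are the double poles $\I h\pm t$. It
therefore has just four zeros in a period cell, a contradiction.
\end{proof}

We define
\begin{equation}\label{eq:rho}
\rho=e^{\lambda x(1)}.
\end{equation}

\begin{rem}
This is the number $\rho$ of \cite{GS}. There $\log\rho$ is the solution in
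$[0,\log R)$ of $\wp(\log\rho+\I\pi)=-\eta_1/\log R$, where $\wp$ has periods
$2\log R$, $2\pi\I$, and $-2\eta_1$ is its integral over the first period. The
definitions agree because
$$
M_1(t)=2\lambda^2\Big(\wp(\lambda t+\I\pi)+\frac{\eta_1}{\log R}\Big).
$$
In fact, the two members have the same periods and the same principal part
$2/(t+\I h)^2$, and both have integral zero over $[0,2\pi]$, the left one by
(\ref{eq:trig}).
\end{rem}

\subsection{The partition of the annulus}

\begin{thm}\label{thm:annulus}
For the annulus $A$, and with $\rho$ as in (\ref{eq:rho}), the following
hold.
\begin{itemize}
\item[(i)] $1<\rho<\sqrt R$.
\item[(ii)] For each $a\in A$ the only critical point of $G(\cdot,a)$ is
$$
z_G(a)=-g(|a|)\frac a{|a|},
$$
where $g$ is a smooth function with $g'>0$ which maps $(1,R)$ onto
$(\rho,R/\rho)$. Moreover $g(r)g(R/r)=R$, so that $g(\sqrt R)=\sqrt R$, and
$g'(r)\to0$ as $r\to1$ and as $r\to R$.
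\item[(iii)] If $\rho\le|a|\le R/\rho$, then $K(\cdot,a)$ does not vanish in
$A$.
\item[(iv)] For all other $a\in A$, $K(\cdot,a)$ has exactly one zero in $A$,
namely
$$
z_K(a)=-\frac{\rho}{\bar a}\quad(1<|a|<\rho),\qquad
z_K(a)=-\frac{R^2}{\rho\,\bar a}\quad(R/\rho<|a|<R).
$$
\end{itemize}
\end{thm}

Hence the points $z_G(a)$ fill the ring $\rho<|z|<R/\rho$, while the points
$z_K(a)$ fill the rings $1<|z|<\rho$ and $R/\rho<|z|<R$. This is the dichotomy
of Gustafsson and Sebbar.

\begin{cor}\label{cor:dichotomy}
Every point of $A$ belongs to exactly one of the following sets: the critical
points of the functions $G(\cdot,a)$, $a\in A$; the zeros of the functions
$K(\cdot,a)$, $a\in A$; the pair of circles $|z|=\rho$, $|z|=R/\rho$.
\end{cor}

By conformal invariance the partition carries over to every doubly connected
domain with nondegenerate boundary components.

\begin{proof}[Proof of the theorem]
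Part (i) restates $0<x(1)<\pi/2$.

For (ii), a rotation lets us take $a=e^{\lambda u}$ with $0<u<\pi$. The zeros
of $M_{\cos u}$ in $0<\Re t<\pi$ are the points $x(\cos u)+2\I h\BZ$. By
(\ref{eq:GM}) the only critical point is therefore $-g(a)$, where
$$
g(e^{\lambda u})=e^{\lambda x(\cos u)},\qquad\text{so that}\qquad
\frac{a\,g'(a)}{g(a)}=-x'(\cos u)\sin u .
$$
By Lemma~\ref{lem:zero} the last expression is positive, and it tends to zero
as $u\to0$ or $u\to\pi$. The limits of $g$ at the end points are
$e^{\lambda x(1)}=\rho$ and $e^{\lambda x(-1)}=R/\rho$. The relation
$x(c)+x(-c)=\pi$ becomes $g(r)g(R/r)=R$.

In (\ref{eq:KM}) we have $0<\Re(t+\bar u)<2\pi$. So $K(z,a)=0$ if and only if
$t+\bar u$ equals $x(1)$ or $2\pi-x(1)$ modulo $2\I h$, that is, if and only
if
$$
z\bar a=-\rho\qquad\text{or}\qquad z\bar a=-R^2/\rho .
$$
For $a\in A$, the first equation has its solution $z$ in $A$ exactly when
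$|a|<\rho$, and the second exactly when $|a|>R/\rho$. By (i) these cases
exclude each other, which proves (iii) and (iv).
\end{proof}

\section{List of notation}

\begin{itemize}
\item $\BD$, $\BP$: the unit disk and the Riemann sphere.
\item $G$, $K$, $L$: Green's function, Bergman kernel, Schiffer kernel.
\item $p:X\to\overline\Omega$, $\Gamma$: the universal covering and its group.
\item $\Theta_0$, $\Theta_1$, $\Theta_2$: the series for $K$, $\partial_zG$,
$L$.
\item $M_c$, $x(c)$: the series for the annulus and its zero in $(0,\pi)$.
\end{itemize}

\end{document}
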